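\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sp}{\operatorname{Sp}}
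\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ptn}{\mathfrak{p}}

\begin{document}

\title{Class numbers and nilpotent subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the number $k(G)$ of conjugacy classes of a finite group $G$ with the largest order $\n(G)$ of a nilpotent subgroup of $G$. Liebeck and Pyber proved that $k(G)\leq\n(G)^c$ for a constant $c<\frac{58}{21}$, and Tertooy recently showed that $c=1$ is impossible. We prove that $k(G)\leq\n(G)^{3/2}$ for every finite group $G$. We also show that the exponent can be lowered to $1+\epsilon$ once the nonabelian composition factors of $G$ are large enough in terms of $\epsilon$. The optimal exponent for the class of all finite groups remains undetermined.
\end{abstract}

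\section{Introduction}\label{sec1}

\subsection{Motivation and main results}\label{subsec1P1}

A finite group with many conjugacy classes has many commuting pairs of elements, so one expects it to contain a large subgroup that is close to being abelian. The best known precise statement of this kind is the $k(GV)$-theorem \cite{GMRS}: the semidirect product of a finite vector space $V$ with a faithfully acting group of coprime order has at most $|V|$ conjugacy classes. For arbitrary finite groups, it is natural to let nilpotent subgroups play the role of $V$.

\begin{definition}\label{mainDef}
Let $G$ be a finite group.
\begin{enumerate}
\item We write $k(G)$ for the \emph{class number} of $G$, that is, its number of conjugacy classes.
\item We write $\n(G)$ for the largest order of a nilpotent subgroup of $G$.
\end{enumerate}
\end{definition}

In 1997, Liebeck and Pyber \cite{LP} showed that $k(G)\leq\n(G)^c$ for all finite groups $G$, with a constant $c<\frac{58}{21}=2.76\ldots$. They asked whether $c=1$ is admissible; see also \cite[Problem 14.54]{Kou}. Yan \cite{Yan} has proved this for solvable groups, answering a question of Thompson (see Theorem \ref{yanTheo} below, and \cite{Rob} for earlier work). In general the answer is negative: Tertooy \cite{Ter} observed that $k(\PGL_2(q))=q+2$ and $\n(\PGL_2(q))=q+1$ for infinitely many $q$, the smallest being $11$. This leaves the problem of how small $c$ can be. Our results on it are as follows.

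\begin{theorem}\label{mainTheo}
Let $G$ be a finite group with solvable radical $\Rad(G)$.
\begin{enumerate}
\item We have $k(G)\leq\n(G)^{3/2}$.
\item For each $\epsilon>0$ there is a number $h(\epsilon)$, independent of $G$, with the following property: if every simple direct factor of the socle of $G/\Rad(G)$ has order greater than $h(\epsilon)$, then $k(G)\leq\n(G)^{1+\epsilon}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{mainRem}
We add three comments.
\begin{enumerate}
\item We do not determine the optimal exponent. By Theorem \ref{mainTheo}(1) and Tertooy's example, it lies between $\log_{12}13=1.032\ldots$ and $\frac32$.
\item By the same examples, statement (2) is false for $\epsilon=0$.
\item Put $R=\Rad(G)$. Yan's theorem and the inequality $k(G)\leq k(R)k(G/R)$ cannot give an exponent below $2$ if the two factors are bounded separately by powers of $\n(G)$. Our gain comes from a dichotomy. Each simple factor of the socle of $G/R$ either contributes a large Sylow subgroup to a nilpotent subgroup of $G$, or it forces the Fitting subgroup of $G$ to be large.
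\end{enumerate}
\end{remark}

\subsection{Overview of the paper}\label{subsec1P2}

The proof rests on four lemmas, one in each subsection of Section \ref{sec2}. Lemma \ref{lem1} constructs a large nilpotent subgroup of $G$ from $\Rad(G)$ and from Sylow subgroups of certain simple sections. Lemma \ref{lem2} bounds $k(G/\Rad(G))$ by a product with one term for each simple factor of the socle. The factor $\Alt_5$ needs special treatment, based on conjugacy in wreath products. Lemma \ref{lem3} compares these terms with the orders of Sylow subgroups and of modules, using the classification of the finite simple groups. Lemma \ref{lem4} shows that the lower bounds on module orders coming from different simple factors can be multiplied.

The lemmas are put together in Section \ref{sec3}, and Section \ref{sec4} describes what is left open.

\subsection{Notation and terminology}\label{subsec1P3}

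All groups are finite. We write $\Soc(G)$, $F(G)$, $\Phi(G)$ and $Z(G)$ for the socle, Fitting subgroup, Frattini subgroup and center of $G$, and $G^{(\infty)}$ for the last term of its derived series. A group is \emph{semisimple} if its solvable radical is trivial; such a group embeds in the automorphism group of its socle. The $p$-part of an integer $m$ is $m_p$, and $F_{p'}$ is the Hall $p'$-subgroup of a nilpotent group $F$. We write $\Sym_m$ and $\Alt_m$ for the symmetric and alternating groups, and $\ptn(m)$ for the number of partitions of $m$.

\begin{notation}\label{simpleNot}
Let $T$ be a nonabelian simple group and $p$ a prime.
\begin{enumerate}
\item $k^{\ast}(T)$ is the maximum of $k(X)$ over all $X$ with $T\leq X\leq\Aut(T)$.
\item $K(T):=3k^{\ast}(T)^2$ if $T\not\cong\Alt_5$, and $K(\Alt_5):=121$.
\item $s(T)$ is the largest order of a Sylow subgroup of $T$.
\item $u_p(T)$ is the smallest cardinality of a nontrivial irreducible $\IF_p\widetilde{T}$-module, where $\widetilde{T}$ is the universal perfect central extension of $T$.
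\end{enumerate}
\end{notation}

We will often use the following facts (see \cite{Gal} and \cite[Section 2]{FG}). Let $N\unlhd G$ and $g\in G$, and let $o(N,g)$ be the number of orbits of $N$ acting by conjugation on $Ng$. By the orbit-counting lemma, $o(N,g)$ is the number of $g$-invariant conjugacy classes of $N$, so $o(N,g)\leq k(N)$. Letting $Ng$ run through representatives of the conjugacy classes of $G/N$, we get
\begin{equation}\label{eq1}
k(G)\leq\sum_{Ng}o(N,g)\leq k(N)\,k(G/N).
\end{equation}

\section{Four lemmas for proving Theorem \ref{mainTheo}}\label{sec2}

\subsection{Construction of a large nilpotent subgroup}\label{subsec2P1}

For a solvable group $R$, put
\[
\iota(R):=\prod_p|\C_R(F(R)_{p'})|_p,
\]
the product being over all primes. Clearly $\iota(R)\geq|F(R)|$. By Mann \cite{Man}, $\iota(R)$ is the order of a nilpotent injector of $R$. Yan's answer to Thompson's question can therefore be stated as follows.

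\begin{theorem}[Yan \cite{Yan}]\label{yanTheo}
Every solvable group $R$ satisfies $k(R)\leq\iota(R)$.
\end{theorem}

\begin{notation}\label{piNot}
Let $G$ be a group, $R:=\Rad(G)$ and $F:=F(G)=F(R)$. Write $\Soc(G/R)=T_1\times\cdots\times T_m$ with each $T_i$ nonabelian simple. Let $M_i$ be the preimage of $T_i$ in $G$, and let $D_i:=M_i^{(\infty)}$, so that $D_iR=M_i$. Let $\pi_i$ be the set of primes $p$ with $[O_p(G),D_i]\neq1$, and put
\[
\nu_i:=\begin{cases}s(T_i), & \text{if }\pi_i=\varnothing,\\ |T_i|_p, & \text{if }\pi_i=\{p\},\\ 1, & \text{if }|\pi_i|\geq2.\end{cases}
\]
\end{notation}

\begin{lemma}\label{lem1}
With Notation \ref{piNot}, we have:
\begin{enumerate}
\item $\n(G)\geq\iota(R)\,\nu_1\cdots\nu_m$.
\item For each prime $p$, the direct product of those $T_i$ with $p\in\pi_i$ is a section of $\GL(V_p)$, where $V_p:=O_p(G)/\Phi(O_p(G))$.
\end{enumerate}
\end{lemma}

\begin{proof}
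For (1): We adapt Mann's construction of nilpotent injectors. For each $i$ with $|\pi_i|\leq1$, choose a prime $p_i$ with $\pi_i\subseteq\{p_i\}$ and $|T_i|_{p_i}=\nu_i$. Let $P_i$ be a Sylow $p_i$-subgroup of $D_i$; it centralizes $F_{p_i'}$. Let $S$ be generated by $R$ and these $P_i$. Then $S/R$ is nilpotent of order $\nu_1\cdots\nu_m$.

For each prime $p$, let $Q_p$ be a Sylow $p$-subgroup of $C_p:=\C_S(F_{p'})\unlhd S$. Since $C_pR/R$ contains the Sylow $p$-subgroup of $S/R$, we have
\[
|Q_p|=|\C_R(F_{p'})|_p\cdot|S/R|_p.
\]
It therefore suffices to show that $Q_p$ and $Q_r$ commute for distinct primes $p$ and $r$.

Put $C:=\C_S(F)=C_p\cap C_r$. As $R$ is solvable, $C\cap R=Z(F)$. This subgroup is central in $C$ with nilpotent quotient, so $C$ is nilpotent. Since $S/R$ is nilpotent,
\[
[O_{p'}(C),Q_p]\leq O_{p'}(C)\cap R\leq F_{p'}.
\]
Hence $[O_{p'}(C),Q_p,Q_p]=1$, and $Q_p$ centralizes $O_{p'}(C)$ by coprime action. Also $O_p(C)\leq Q_p$, so $Q_pC=Q_p\times O_{p'}(C)$. Now $[Q_p,Q_r]\leq C$, so $Q_r$ normalizes $Q_pC$ and hence $Q_p$. By symmetry $Q_p$ normalizes $Q_r$, and the two subgroups commute.

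For (2): Put $M:=M_1\cdots M_m$ and $C:=\C_M(V_p)$. The normal subgroup $CR/R$ of $M/R$ is the product of some of the $T_i$. If it contains $T_i$, then $M_i/(C\cap M_i)$ is solvable, so $D_i\leq C$. Then $D_i$ induces a $p$-group of automorphisms on $O_p(G)$. As $D_i$ is perfect, this gives $p\notin\pi_i$. So the product in question is a quotient of $M/C\leq\GL(V_p)$.
\end{proof}

\subsection{Wreath products and class numbers of semisimple groups}\label{subsec2P2}

We need two results of Garonzi and Mar\'oti \cite[Theorem 1.1 and Section 3]{GM}.
\begin{itemize}
\item A permutation group of degree $m\geq4$ has at most $5^{(m-1)/3}$ conjugacy classes. In particular, the bound $5^{m/3}$ is valid for all $m\geq1$.
\item A subnormal subgroup of a primitive permutation group of degree $a$ has at most $\ptn(a)$ conjugacy classes.
\end{itemize}
The first part of the next proof is a standard argument (compare \cite{GR}). The refinement for $\Alt_5$ uses the description of conjugacy in a wreath product by cycle products, in the form given by Bors \cite[proof of Lemma 2.2.5(1)]{Bor}.

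\begin{lemma}\label{lem2}
Let $X$ be a semisimple group with $\Soc(X)=T_1\times\cdots\times T_m$, where the $T_i$ are simple. Then $k(X)^2\leq K(T_1)\cdots K(T_m)$.
\end{lemma}

\begin{proof}
Suppose that $\Soc(X)=S'\times S''$ with nontrivial normal subgroups $S',S''$ of $X$. Then $X/\C_X(S')$ and $\C_X(S')$ are semisimple with socles $S'$ and $S''$. By (\ref{eq1}) and induction, we may thus assume that $T^m\leq X\leq\Aut(T)\wr\Sym_m$ and that $X$ is transitive on the $m$ factors.

Let $B$ be any group with $T^j\leq B\leq\Aut(T)^j$. The kernels of its projections onto the first $i$ coordinates, for $0\leq i\leq j$, form a normal series whose factors lie between $T$ and $\Aut(T)$. Hence
\begin{equation}\label{eq2}
k(B)\leq k^{\ast}(T)^j.
\end{equation}
It follows that $k(X)\leq5^{m/3}k^{\ast}(T)^m$. Since $5^{2/3}<3$, we are done unless $T=\Alt_5$.

Let $T=\Alt_5$, so $k^{\ast}(T)=7$. We must show that $k(X)\leq11^m$, and may assume $m\geq2$. Choose an $X$-invariant partition of the factors into $b\geq1$ blocks of size $a\geq2$, with $a$ minimal. The stabilizer of a block acts primitively on it. Let $N$ be the kernel of the action on the blocks, and let $N_j\unlhd N$ be the centralizer in $N$ of the factors in the first $j$ blocks. Each quotient $Y=N_{j-1}/N_j$ satisfies $\Alt_5^a\leq Y\leq\Sym_5\wr\Sym_a$, and its image in $\Sym_a$ is subnormal in a primitive group. As $k(X/N)\leq5^{b/3}$, it suffices to prove
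\begin{equation}\label{eq3}
5^{1/3}k(Y)\leq11^a.
\end{equation}

Put $B:=Y\cap\Sym_5^a$ and let $z\in Y\setminus B$. We claim that
\begin{equation}\label{eq4}
o(B,z)\leq20\cdot7^{a-2}.
\end{equation}
Let $\zeta$ be a cycle of length $l\geq2$ of the permutation induced by $z$, say $\zeta=(1,\ldots,l)$. Let $M$ consist of the elements of $B$ whose entries outside $\{1,\ldots,l\}$ are trivial. Then $M\unlhd B\langle z\rangle$. By (\ref{eq2}), the group $B/M$ has at most $7^{a-l}$ orbits on $Bz/M$. So $o(B,z)$ is at most $7^{a-l}$ times the maximum of $o(M,y)$ for $y\in Bz$.

In computing $o(M,y)$ we may ignore the coordinates outside $\{1,\ldots,l\}$. The set $My$ is a union of at most $2^l$ cosets of $\Alt_5^l$. Let $(g_1,\ldots,g_l)\zeta$ and $(h_1,\ldots,h_l)\zeta$ lie in the same coset. They are conjugate under $(c_1,\ldots,c_l)\in\Alt_5^l$ precisely when $c_i=h_ic_{i-1}g_i^{-1}$ for all $i$, with indices taken modulo $l$. Starting from any $c_l\in\Alt_5$, these equations determine elements $c_1,\ldots,c_{l-1}$ of $\Alt_5$ in turn. The last equation then reads
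\[
c_l(g_l\cdots g_1)c_l^{-1}=h_l\cdots h_1.
\]
Thus the two elements are $\Alt_5^l$-conjugate if and only if their cycle products are $\Alt_5$-conjugate. These products lie in a single coset of $\Alt_5$ in $\Sym_5$, on which $\Alt_5$ has at most $5$ orbits. Hence $o(B,z)\leq5\cdot2^l\cdot7^{a-l}$, which gives (\ref{eq4}).

By (\ref{eq1}), (\ref{eq2}) and (\ref{eq4}), we have $k(Y)\leq7^a+20(\ptn(a)-1)7^{a-2}$. Therefore
\[
5^{1/3}\,\frac{k(Y)}{7^a}\leq1.02+0.7\,\ptn(a).
\]
For $a=2$ the right-hand side is $2.42<(11/7)^2$. For $a\geq3$ we have $1.02\leq0.3\cdot(11/7)^a$ and $\ptn(a)\leq(11/7)^a$. The last inequality follows from the classical bound $\ptn(a)<\exp(\pi\sqrt{2a/3})$ for $a\geq33$, and from a table of $\ptn$ for $a\leq32$. This proves (\ref{eq3}).
\end{proof}

\subsection{Estimates for nonabelian finite simple groups}\label{subsec2P3}

\begin{lemma}\label{lem3}
Let $T$ be a nonabelian simple group.
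\begin{enumerate}
\item For all distinct primes $p_1$ and $p_2$, we have
\begin{enumerate}
\item $K(T)\leq s(T)^3$,
\item $K(T)\leq u_{p_1}(T)\,|T|_{p_1}^3$,
\item $K(T)\leq u_{p_1}(T)\,u_{p_2}(T)$,
\item $K(T)\leq u_2(T)^3$.
\end{enumerate}
\item Let $t$ be a positive integer. If $|T|$ is large enough in terms of $t$, then there is a prime $\ell$ such that $K(T)\leq|T|_{\ell}^{2+1/t}$, and $K(T)^t\leq u_p(T)$ for all primes $p\neq\ell$.
\end{enumerate}
\end{lemma}

We first list the results from the literature that enter the proof. For $T$ of Lie type, let $\ell$ be the defining characteristic and $q=\ell^f$ the field parameter in the usual name of $T$, as in $\PSU_n(q)$ or ${}^2B_2(q)$. Let $r$ be the untwisted Lie rank, and put $x:=q^r$.
\begin{itemize}
\item By Fulman and Guralnick \cite[Corollary 1.2 and Section 3]{FG}, we have $k^{\ast}(T)\leq100x$, and $k(\SL_n(q))\leq\frac52q^{n-1}$.
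\item For $p\neq\ell$, we have $u_p(T)\geq p^{e(T)}$. Here $e(T)$ is the Landazuri--Seitz lower bound \cite{LS} for the degree of a nontrivial projective representation, as listed in \cite[Table 5.3.A]{KL}.
\item We have $u_{\ell}(T)\geq q^{d(T)}$, where $d(T)$ is the least such degree in characteristic $\ell$, listed in \cite[Table 5.4.C]{KL}. Indeed, by Steinberg's tensor product theorem \cite[Proposition 5.4.6 and Remark 5.4.7]{KL}, a nontrivial absolutely irreducible module with field of definition $\IF_{q_0}$ has dimension at least $d(T)^j\geq jd(T)$ for some $j$ with $q_0^j\geq q$.
\item A nontrivial projective representation of $\Alt_m$, $m\geq9$, has degree at least $m-2$. For a sporadic group the degree is at least $5$, and it is at least $9$ unless the group is a Mathieu group, $J_1$ or $J_2$ \cite[Propositions 5.3.7 and 5.3.8]{KL}.
\end{itemize}
Class numbers of individual groups are taken from \cite{ATLAS}.

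\begin{table}[p]
\centering
\small
\begin{tabular}{llrrrrrrr}
\hline
$T$ & $|T|$ & $k^{\ast}(T)\leq$ & $K(T)\leq$ & $d_2$ & $d_3$ & $d_5$ & $d_7$ & $d_{p}$, $p\geq11$\\
\hline
$\Alt_5$ & $2^2\cdot3\cdot5$ & 7 & 121 & 4&4&2&4&2\\
$\Alt_6$ & $2^3\cdot3^2\cdot5$ & 13 & 507 & 4&4&3&4&3\\
$\Alt_7$ & $2^3\cdot3^2\cdot5\cdot7$ & 15 & 675 & 4&6&6&4&3\\
$\Alt_8$ & $2^6\cdot3^2\cdot5\cdot7$ & 22 & 1452 & 4&7&7&7&7\\
$\PSL_2(7)$ & $2^3\cdot3\cdot7$ & 9 & 243 & 3&6&6&2&3\\
$\PSL_2(8)$ & $2^3\cdot3^2\cdot7$ & 11 & 363 & 6&7&7&7&7\\
$\PSL_2(11)$ & $2^2\cdot3\cdot5\cdot11$ & 13 & 507 & 10&5&5&5&5\\
$\PSL_2(13)$ & $2^2\cdot3\cdot7\cdot13$ & 15 & 675 & 12&6&6&6&6\\
$\PSL_2(17)$ & $2^4\cdot3^2\cdot17$ & 19 & 1083 & 8&8&8&8&8\\
$\PSL_2(19)$ & $2^2\cdot3^2\cdot5\cdot19$ & 21 & 1323 & 9&9&9&9&9\\
$\PSL_2(25)$ & $2^3\cdot3\cdot5^2\cdot13$ & 54 & 8748 & 12&12&4&12&12\\
$\PSL_2(27)$ & $2^2\cdot3^3\cdot7\cdot13$ & 29 & 2523 & 13&6&13&13&13\\
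$\PSL_3(3)$ & $2^4\cdot3^3\cdot13$ & 24 & 1728 & 8&3&8&8&8\\
$\PSL_3(4)$ & $2^6\cdot3^2\cdot5\cdot7$ & 60 & 10800 & 6&6&6&4&4\\
$\PSL_3(5)$ & $2^5\cdot3\cdot5^3\cdot31$ & 60 & 10800 & 24&24&3&24&24\\
$\PSL_3(7)$ & $2^5\cdot3^2\cdot7^3\cdot19$ & 66 & 13068 & 48&48&48&3&48\\
$\PSU_3(3)$ & $2^5\cdot3^3\cdot7$ & 28 & 2352 & 6&6&6&6&6\\
$\PSU_3(4)$ & $2^6\cdot3\cdot5^2\cdot13$ & 88 & 23232 & 12&12&12&12&12\\
$\PSU_3(5)$ & $2^4\cdot3^2\cdot5^3\cdot7$ & 42 & 5292 & 20&20&6&20&20\\
$\PSU_3(7)$ & $2^7\cdot3\cdot7^3\cdot43$ & 116 & 40368 & 42&42&42&6&42\\
$\PSU_4(2)$ & $2^6\cdot3^4\cdot5$ & 25 & 1875 & 6&4&4&4&4\\
$\PSU_4(3)$ & $2^7\cdot3^6\cdot5\cdot7$ & 100 & 30000 & 6&6&6&6&6\\
$\PSU_5(2)$ & $2^{10}\cdot3^5\cdot5\cdot11$ & 94 & 26508 & 10&10&10&10&10\\
$\PSp_4(5)$ & $2^6\cdot3^2\cdot5^4\cdot13$ & 68 & 13872 & 12&12&4&12&12\\
$\PSp_4(7)$ & $2^8\cdot3^2\cdot5^2\cdot7^4$ & 104 & 32448 & 24&24&24&4&24\\
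$\Sp_6(2)$ & $2^9\cdot3^4\cdot5\cdot7$ & 30 & 2700 & 6&7&7&7&7\\
$\PSp_6(3)$ & $2^9\cdot3^9\cdot5\cdot7\cdot13$ & 148 & 65712 & 13&6&13&13&13\\
$\Omega_8^+(2)$ & $2^{12}\cdot3^5\cdot5^2\cdot7$ & 159 & 75843 & 8&8&8&8&8\\
$G_2(3)$ & $2^6\cdot3^6\cdot7\cdot13$ & 46 & 6348 & 14&7&14&14&14\\
$G_2(4)$ & $2^{12}\cdot3^3\cdot5^2\cdot7\cdot13$ & 64 & 12288 & 12&12&12&12&12\\
\hline
\end{tabular}
\caption{Small simple groups. In each row $u_p(T)\geq p^{d_p}$, except that $d_p$ is to be read as $2$ when $T=\PSL_2(p)$.}\label{table1}
\end{table}

\begin{proof}[Proof of Lemma \ref{lem3}]
For (1): We abbreviate $K(T)$ and $u_p(T)$ to $K$ and $u_p$.

\begin{enumerate}
\item Case: $T$ occurs in Table \ref{table1}. The bounds on $k^{\ast}(T)$ are either exact values or follow from (\ref{eq1}). The exponents $d_p$ come from the degree bounds in \cite[Sections 5.3 and 5.4]{KL}, together with the fact that $u_p=p^d$ forces $|T|$ to divide $|\GL_d(p)|$. Inequalities (a)--(d) can be read off from each row. From now on, $T$ is not isomorphic to a group in the table.

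\item Case: $T=\Alt_m$ with $m\geq9$. Here $K\leq3\cdot5^{2(m-1)/3}\leq3^m\leq5^{m-2}$ and $u_p\geq p^{m-2}$. This gives (c), (d), and (b) for $p_1\geq3$. Moreover,
\[
\log_2|T|_2\geq\lfloor m/2\rfloor+\lfloor m/4\rfloor\geq3m/5.
\]
So $|T|_2^3\geq3^m$, which gives (a), and (b) for $p_1=2$.

\item Case: $T$ is sporadic. For the Mathieu groups, $J_1$ and $J_2$, we have $k^{\ast}(T)\leq27$, so $K\leq2187$. Inequalities (a)--(d) follow from $u_p\geq p^5$, $s(T)\geq16$ and $24\mid|T|$. For the other sporadic groups, $k^{\ast}(T)\leq194$, so $K\leq112908$. Now they follow from $u_p\geq p^9$ and $2^7\cdot3\mid|T|$.
\end{enumerate}

In the remaining cases $T$ is of Lie type, and we will show that
\begin{equation}\label{eq5}
K\leq|T|_{\ell}^3\qquad\text{and}\qquad K\leq u_p\ \text{ for all primes }p\neq\ell.
\end{equation}
This implies (a), (b) and (c). It also implies (d) unless $\ell=2$.

\begin{enumerate}
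\setcounter{enumi}{3}
\item Case: $T=\PSL_2(q)$ with $q$ odd, so $q=23$ or $q\geq29$. Both $T$ and $\PGL_2(q)$ have at most $q+2$ classes, so $K\leq3(q+2)^2f^2$. For these $q$, this is at most $\min\{q^3,2^{(q-1)/2}\}$. As $e(T)=(q-1)/2$, we obtain (\ref{eq5}).

\item Case: $T=\SL_2(q)$ with $q\geq16$ even. A nontrivial class of $T$ is determined by its trace. So a nontrivial field automorphism fixes at most $\sqrt{q}+1$ classes, and (\ref{eq1}) gives
\[
k^{\ast}(T)\leq q+1+(f-1)(\sqrt{q}+1)\leq2q.
\]
Thus $K\leq12q^2\leq\min\{q^3,3^{q-1}\}$. As $e(T)=q-1$ and $u_2\geq q^2$, both (\ref{eq5}) and (d) hold.

\item Case: $T={}^2B_2(q)$ with $q\geq8$. Here $k(T)=q+3$, so $K\leq3(q+3)^2f^2\leq\min\{q^6,3^q\}$. As $e(T)\geq q$ and $u_2\geq q^4$, both (\ref{eq5}) and (d) hold.

\item Case: $T$ is any other group of Lie type. Then $x\geq16$ and $K\leq30000x^2$.

Write $|T|_{\ell}=q^N$. The first part of (\ref{eq5}) holds once $q^{3N-2r}\geq30000$. For $\PSL_3(q)$, $\PSU_3(q)$ and ${}^2G_2(q)$, the exponent $3N-2r$ is $5$ and $q\geq8$. For $\PSp_4(q)$, it is $8$ and $q\geq4$. For $\PSL_4(q)$, $\PSU_4(q)$ and $G_2(q)$, it is at least $12$ and $q\geq3$. For all other groups it is at least $21$. So the first part of (\ref{eq5}) holds throughout.

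For the second part, we need $30000x^2\leq2^{e(T)}$ if $q$ is odd, and $30000x^2\leq3^{e(T)}$ if $q$ is even. By \cite[Table 5.3.A]{KL}, the present groups satisfy $e(T)\geq(x-1)/2$, which suffices for $x\geq64$. If $x<64$ and $q$ is odd, then $T$ is $\PSL_4(3)$, $\Omega_7(3)$, $G_2(5)$ or $G_2(7)$, with $e(T)=26$, $27$, $120$ or $336$. If $x<64$ and $q$ is even, then either $x=16$ and $e(T)\geq15$, or $x=32$ and $e(T)\geq21$. The inequality holds in each instance.

It remains to prove (d) for even $q$. If $T$ is not linear, then $u_2\geq x^2$. For non-unitary groups this holds because $d(T)\geq2r$. For $\PSU_n(q)$, let $j\in\{n-1,n\}$ be odd; then $|T|$ is divisible by a primitive prime divisor of $2^{2jf}-1$, whence $u_2\geq q^{2j}\geq x^2$. So in both cases $u_2^3\geq16^4x^2\geq K$.

Finally, let $T=\PSL_n(q)$, so that $u_2\geq qx$. If $q\geq8$, then $u_2^3\geq8^5x^2\geq K$. Otherwise we use $k^{\ast}(T)\leq\frac52x|\Out(T)|$. For $q=2$ this gives $K\leq75x^2\leq8x^3$. For $q=4$, where $x\geq64$, it gives $K\leq2700x^2\leq64x^3$.
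\end{enumerate}

For (2): Finitely many groups may be ignored. For $T=\Alt_m$ take $\ell=2$. Then $K\leq12\ptn(m)^2$ grows subexponentially in $m$, whereas $|T|_2\geq2^{3m/5}$ and $u_p\geq2^{m-2}$. For $T$ of Lie type, take $\ell$ to be the defining characteristic. Then $K\leq30000x^2$ and $x\leq|T|_{\ell}$. By Cases 4--7, we have $e(T)\geq\sqrt{x}$, so $u_p\geq2^{\sqrt{x}}$ for $p\neq\ell$. The assertion follows because $x\to\infty$ as $|T|\to\infty$.
\end{proof}

\subsection{Products of simple groups as sections of linear groups}\label{subsec2P4}

For a nonabelian simple group $T$, a prime $p$ and a positive integer $t$, put
\[
w_{p,t}(T):=\min\{u_p(T),K(T)^t\}.
\]
The truncation is needed because $T$ can be a section of $\GL(V)$ when $|V|<u_p(T)$, by acting on a $2$-subgroup of symplectic type. The proof below follows the method of Feit and Tits \cite{FT}. A related result over algebraically closed fields is \cite[Proposition 5.5.7]{KL}.

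\begin{lemma}\label{lem4}
Let $V$ be a finite $\IF_p$-vector space, and let $T_1,\ldots,T_m$ be nonabelian simple groups whose direct product is a section of $\GL(V)$. Assume that $t=1$, or that all $|T_i|$ are large enough in terms of $t$. Then
\[
w_{p,t}(T_1)\cdots w_{p,t}(T_m)\leq|V|.
\]
\end{lemma}

\begin{proof}
Choose $n_0=n_0(t)$ such that $2^{6tn}\leq3^{2^n}$ for all $n>n_0$. For $t=1$ we may and do take $n_0=3$. For $t>1$, ``large enough'' will mean $|T_i|>|\Sp_{2n_0}(2)|$.

We argue by induction on $|V|$, for all primes simultaneously, and may assume $m\geq1$. For $J\subseteq\{1,\ldots,m\}$, write $T_J:=\prod_{j\in J}T_j$ and $w(J):=\prod_{j\in J}w_{p,t}(T_j)$, and let $J'$ be the complement of $J$.

Let $H\leq\GL(V)$ be minimal subject to having a quotient $H/N=T_1\times\cdots\times T_m$. Then $H$ is perfect and $N\leq\Phi(H)$, so $N$ is nilpotent. Let $M_i$ be the preimage of $T_i$ in $H$, and put $D_i:=M_i^{(\infty)}\unlhd H$. For $B\unlhd H$, define $J(B)$ by $BN/N=T_{J(B)}$. Then $T_{J(B)}$ is a quotient of $B$, and $T_{J(B)'}$ is a quotient of $H/B$.

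\begin{enumerate}
\item Case: $V$ has a proper nonzero submodule $U$. Put $B:=\C_H(U)$. By induction, $w(J(B)')\leq|U|$. The kernel of $B$ on $V/U$ is a $p$-group, so also $w(J(B))\leq|V/U|$, and we are done.

\item Case: $V$ is irreducible and imprimitive. Let $H$ permute the summands of $V=V_1\oplus\cdots\oplus V_b$ transitively, with $b\geq2$ and kernel $B$. As $H$ is perfect, $b\geq5$. So $H/B\leq\Sym_b\leq\GL_{b-1}(p)$, and $w(J(B)')\leq p^{b-1}$ by induction.

Put $C:=\C_B(V_1)\unlhd B$. Then $CN/N$ is a product of some of the $T_j$. If it contains $T_j$, then $(B\cap M_j)/(C\cap M_j)$ and $M_j/(B\cap M_j)$ are solvable, so $D_j\leq C$. Being normal in $H$, the group $D_j$ then acts trivially on $V$, which is absurd. Hence $C\leq N$, and $T_{J(B)}$ is a section of $\GL(V_1)$. By induction $w(J(B))\leq|V_1|$, and we are done since $p^{b-1}|V_1|\leq|V|$.

\item Case: $V$ is primitive. Then every abelian normal subgroup of $H$ is cyclic, and hence central because $H$ is perfect. Put $\IF_q:=\End_H(V)$.

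Let $L$ be a nonabelian normal subgroup of $H$. It acts homogeneously on $V$, so it spans a simple $\IF_p$-algebra. The center of this algebra is a field on which the perfect group $H$ acts trivially, so it lies in $\IF_q$. Therefore the $\IF_q$-span of $L$ is a full matrix algebra over $\IF_q$, of degree $d\geq2$ say. Its centralizer is a full matrix algebra of degree $d'$, where $dd'=\dim_{\IF_q}V$. Thus $L\leq\GL_d(q)$ and $\C_H(L)\leq\GL_{d'}(q)$.

Put $J:=J(\C_H(L))'$. If $d'=1$, then $J'$ is empty. Otherwise $w(J')\leq q^{d'}$ by induction, and $d+d'\leq dd'$. So it suffices to find one such $L$ with
\begin{equation}\label{eq6}
w(J)\leq q^d.
\end{equation}

\begin{enumerate}
\item Subcase: $N$ is abelian. Then $N$ is central, and the $D_i$ are pairwise commuting quasisimple groups. For $L=D_1$ we have $J=\{1\}$ and $u_p(T_1)\leq q^d$, as required.

\item Subcase: $N$ is nonabelian. Its characteristic abelian subgroups are cyclic and central, so $N$ has class $2$. Let $L$ be a nonabelian Sylow $r$-subgroup of $N$. Since $V$ is irreducible, $r\neq p$.

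Suppose that $r$ is odd. Then $E:=\Omega_1(L)$ has exponent $r$ and is noncyclic. It is therefore nonabelian with center of order $r$, and so extraspecial. The group of automorphisms of $E$ fixing $Z(E)$ pointwise splits over $\Inn(E)$ \cite{Win}. Hence so does its subgroup $H/\C_H(E)$. This contradicts $E\leq\Phi(H)$.

So $r=2$ and $q\geq p\geq3$. If $|L'|=2^j$ with $j\geq2$, then the $2^{j-1}$-th powers would generate a noncentral characteristic abelian subgroup of $L$. Hence $|L'|=2$, the quotient $L/Z(L)$ is a nondegenerate symplectic $\IF_2$-space of dimension $2n$, and $d=2^n$. An automorphism of $L$ that is trivial on $Z(L)$ and on $L/Z(L)$ is inner. So $H/L\C_H(L)$ embeds in $\Sp_{2n}(2)$, and $T_J$ is a section of $\Sp_{2n}(2)$.

As $4^n<3^{2^n}\leq|V|$, induction gives
\[
\prod_{j\in J}w_{2,t}(T_j)\leq4^n.
\]
By Lemma \ref{lem3}(1d), we have $w_{p,t}(T_j)\leq K(T_j)^t\leq w_{2,t}(T_j)^{3t}$. Hence $w(J)\leq2^{6tn}$, which gives (\ref{eq6}) if $n>n_0$.

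Let $n\leq n_0$. We may assume that $J\neq\varnothing$, so $t=1$ and $n\in\{2,3\}$. Always $w_{2,1}(T_j)\geq8$, with equality only for $\PSL_2(7)$, and $7^2$ does not divide $|\Sp_6(2)|$. So $T_J$ is a single simple group $T$.

If $n=3$, then $T$ is one of $\Alt_5,\ldots,\Alt_8$, $\PSL_2(7)$, $\PSL_2(8)$, $\PSU_3(3)$, $\PSU_4(2)$, $\Sp_6(2)$ by \cite{ATLAS}. Table \ref{table1} gives $K(T)\leq2700<3^8$. If $n=2$, then $T$ is $\Alt_5$ or $\Alt_6$. For $p\geq5$ we have $K(T)\leq507<p^4$. For $p=3$ we have $u_3(T)\leq3^4$, because $\SL_2(5)<\SL_2(9)$. So (\ref{eq6}) holds in all cases.\qedhere
\end{enumerate}
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{mainTheo}}\label{sec3}

Let $G$ be a finite group, and adopt Notation \ref{piNot}. By (\ref{eq1}), Theorem \ref{yanTheo} and Lemma \ref{lem2},
\begin{equation}\label{eq7}
k(G)^2\leq k(R)^2\,k(G/R)^2\leq\iota(R)^2\prod_{i=1}^mK(T_i).
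\end{equation}
Suppose that $t=1$, or that all $|T_i|$ are large enough in terms of $t$. Then Lemmas \ref{lem1}(2) and \ref{lem4} give
\begin{equation}\label{eq8}
\prod_{i=1}^m\ \prod_{p\in\pi_i}w_{p,t}(T_i)\leq\prod_p|V_p|\leq|F|\leq\iota(R).
\end{equation}

\subsection{Proof of Theorem \ref{mainTheo}(1)}\label{subsec3P1}

For every $i$ we have
\[
K(T_i)\leq\nu_i^3\prod_{p\in\pi_i}w_{p,1}(T_i).
\]
This is trivial if $w_{p,1}(T_i)=K(T_i)$ for some $p\in\pi_i$. Otherwise it follows from part (a), (b) or (c) of Lemma \ref{lem3}(1), according as $|\pi_i|$ is $0$, $1$ or at least $2$. Multiplying these inequalities and using (\ref{eq7}), (\ref{eq8}) and Lemma \ref{lem1}(1), we obtain
\[
k(G)^2\leq\bigl(\iota(R)\,\nu_1\cdots\nu_m\bigr)^3\leq\n(G)^3,
\]
as required.\qed

\subsection{Proof of Theorem \ref{mainTheo}(2)}\label{subsec3P2}

Fix an integer $t\geq1/(2\epsilon)$. Choose $h(\epsilon)$ so that Lemmas \ref{lem3}(2) and \ref{lem4} apply, with this $t$, to simple groups of order greater than $h(\epsilon)$. Assume that all $|T_i|$ exceed $h(\epsilon)$. We claim that for every $i$,
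\[
K(T_i)\leq\nu_i^{2+1/t}\prod_{p\in\pi_i}w_{p,t}(T_i)^{1/t}.
\]
Let $\ell$ be the prime provided by Lemma \ref{lem3}(2) for $T_i$. If $\pi_i\subseteq\{\ell\}$, then $\nu_i\geq|T_i|_{\ell}$, and the claim follows. If $\pi_i$ contains a prime $p\neq\ell$, then $w_{p,t}(T_i)=K(T_i)^t$, and it follows again. As before, we conclude that
\[
k(G)^2\leq\bigl(\iota(R)\,\nu_1\cdots\nu_m\bigr)^{2+1/t}\leq\n(G)^{2+2\epsilon},
\]
which completes the proof.\qed

\section{Concluding remarks}\label{sec4}

The exact value of the Liebeck--Pyber exponent is still unknown. We know of no group that improves on Tertooy's lower bound.

\begin{question}\label{ques1}
Does $k(G)\leq\n(G)^{\log_{12}13}$ hold for every finite group $G$?
\end{question}

By Theorem \ref{mainTheo}(2), in any counterexample the socle of $G/\Rad(G)$ has a simple factor from a fixed finite list. Our estimates have little room to spare for such factors. For instance, $K(\Alt_5)=121$, while $s(\Alt_5)^3=125$ and $u_{11}(\Alt_5)=121$. The main loss lies in the inequality $k(G)\leq k(R)k(G/R)$, which ignores the fusion of classes of $R=\Rad(G)$ in $G$. Progress on Question \ref{ques1} will probably require control of this fusion. A natural first case is the one in which every simple factor acts nontrivially on the Fitting subgroup.

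\begin{question}\label{ques2}
Does $k(G)\leq\n(G)$ hold for every finite group $G$ with $\C_G(F(G))\leq F(G)$?
\end{question}

\end{document}
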